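\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cost}{\operatorname{cost}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}
\title{Highly connected subgraphs with nearly optimal chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(k,m)$ denote the smallest chromatic number that forces a $(k+1)$-connected subgraph of chromatic number at least $m$. In 1987, Alon, Kleitman, Saks, Seymour, and Thomassen showed that $g(k,m)\ge m+k-1$, while the best upper bound known for large $m$ has been $m+2k-2$. We prove that $g(k,m)\le m+k+\floor{45k^2/m}$ for all $k\ge1$ and $m\ge2$.

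In particular, $g(k,m)\in\{m+k-1,m+k\}$ whenever $m>45k^2$. It also follows that $g(k,m)\le\max(m+(1+\varepsilon)k,48k/\varepsilon)$ for every $\varepsilon\in(0,1)$. This solves a problem of Nguyen, who asked for such a bound for some $\varepsilon<1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We work with finite simple graphs. For a graph $G$, we write $\abs G$ for its number of vertices, $\chi(G)$ for its chromatic number, and $G[U]$ for the subgraph induced on $U\subseteq V(G)$. A set of vertices is \emph{stable} if it spans no edge. The graph $G$ is \emph{$(k+1)$-connected} if $\abs G\ge k+2$ and $G$ stays connected whenever at most $k$ vertices are deleted.

How much chromatic number must be given up in passing to a highly connected subgraph? Given integers $k\ge1$ and $m\ge2$, write $g(k,m)$ for the minimum $n$ such that $\chi(G)\ge n$ forces $G$ to have a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge m$. The question of estimating this function grew out of work of Thomassen~\cite{T}, and the following is known.
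\begin{itemize}[leftmargin=2.5em]
\item Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST} showed that
\[\max(m+k-1,2k+1)\le g(k,m)\le\max(m+10k^2,100k^3+1).\]
(That their construction gives the term $2k+1$ is pointed out in~\cite{N}.)

\item Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} lowered the upper bound to $\max(m+2k^2,2k^2+k+1)$, and Penev, Thomass\'e, and Trotignon~\cite{PTT} lowered it to $\max(m+2k-2,2k^2+1)$.

\item Gir\~ao and Narayanan~\cite{GN} obtained the linear bound $g(k-1,k)\le7k+1$. Building on their method, Nguyen~\cite{N} showed that
\[g(k,m)\le\max\left(m+2k-2,\ceil*{\left(3+\tfrac1{16}\right)k}\right).\]
A recent preprint of Polavarapu~\cite{P} replaces the second term by $3k+1$, which gives Thomassen's conjectured inequality $g(k,k+1)\le3k+1$.

\item The lower bound is exact for $k=1$. Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e, and Trotignon~\cite{BFNSSTT} showed that it is also exact for $k=2$.
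\end{itemize}

For large $m$, these results place the loss $g(k,m)-m$ between $k-1$ and $2k-2$. Nguyen observed that $2k-2$ appears to be the limit of the existing method, and raised the following problem~\cite[Section~5]{N}.

\begin{problem}\label{prob:eps}
Are there constants $\varepsilon\in(0,1)$ and $C>0$ such that $g(k,m)\le\max(m+(1+\varepsilon)k,Ck)$ for all $k\ge1$ and $m\ge2$?
\end{problem}

Our main result shows that for large $m$ the lower bound of~\cite{AKSST} is within one of the truth.

\begin{theorem}\label{thm:main}
For all integers $k\ge1$ and $m\ge2$, every graph $G$ with
\[\chi(G)\ge m+k+\floor*{\frac{45k^2}{m}}\]
has a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge m$ and $\abs H\ge m+k$.
\end{theorem}

Consequently
\[m+k-1\le g(k,m)\le m+k\qquad\text{for all }m>45k^2.\]
The theorem improves on the bound $m+2k-2$ whenever $k\ge3$ and $m>45k^2/(k-2)$, and it gives $g(k,m)=m+(1+o(1))k$ as $k$ and $m/k$ tend to infinity. It also answers Problem~\ref{prob:eps}, for every $\varepsilon$.

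\begin{corollary}\label{cor:eps}
For all $\varepsilon\in(0,1)$, $k\ge1$, and $m\ge2$, we have $g(k,m)\le\max(m+(1+\varepsilon)k,48k/\varepsilon)$.
\end{corollary}

We have not been able to close the remaining gap of one, and Theorem~\ref{thm:main} gives nothing new when $m\le45k$. We return to these points in Section~\ref{sec:remarks}.

\section{Frames and plans}\label{sec:frames}

Our argument starts from the method of templates, which originates in~\cite{CPST} and was developed in~\cite{GN,N}. A template precolors some vertices and forbids some colors at the others, and it has a cost. At a cutset $X$ of size $k$, one colors the more expensive side first, and then colors the cheaper side with $X$ precolored. Up to $2k-1$ arbitrarily precolored vertices can build up in this way, which accounts for the loss of about $2k$ colors.

We keep the forbidden colors and the idea of halving a cost, but allow at most $k$ vertices to be precolored arbitrarily. All other vertices are grouped into stable sets \emph{before any color is chosen}, and such a vertex is precolored only together with its entire group. In the final step the groups are essentially the classes of an optimal coloring, so precoloring them wastes no color.

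From now until the proof of Theorem~\ref{thm:main}, fix integers $k\ge1$ and $m\ge45k$, and a set $\C$ of colors with
\[\abs\C=m+k-1+\floor*{45k^2/m}\ge m.\]
All colorings take values in $\C$. A \emph{frame} on a graph $G$ is a triple $\Phi=(R,S,w)$, where
\begin{itemize}[leftmargin=2.5em]
\item $R$ and $S$ are disjoint subsets of $V(G)$ with $\abs R\le k$; and
\item $w$ gives each vertex of $G$ a nonnegative integer \emph{weight}.
\end{itemize}
Informally, $R$ is precolored arbitrarily, the groups meeting $S$ are precolored, and up to $w(v)$ colors are forbidden at $v$. For $U\subseteq V(G)$, put $w(U):=\sum_{v\in U}w(v)$. A \emph{$w$-assignment} is a map $F$ giving each vertex $v$ a set $F(v)\subseteq\C$ with $\abs{F(v)}\le w(v)$. An extension of a partial coloring \emph{avoids $F$} if no newly colored vertex $v$ receives a color in $F(v)$.

Let $\cP$ be a partition of $V(G)\setminus R$ into nonempty \emph{parts}. For $U\subseteq V(G)\setminus R$, let $\cP[U]$ be the union of the parts that meet $U$. A \emph{$\cP$-coloring} of $R\cup\cP[U]$ is a proper coloring of $G[R\cup\cP[U]]$ that is constant on each part in its domain; different parts may receive the same color. We call $\cP$ a \emph{plan} for $\Phi$ if
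\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1} every part $P\in\cP$ is stable and satisfies $w(P)\le m-5k$; and
\item\label{P2} for every $w$-assignment $F$, every $\cP$-coloring of $R\cup\cP[S]$ extends, avoiding $F$, to a $\cP$-coloring of $V(G)$.
\end{enumerate}
Condition~\ref{P1} lets us color a few parts ahead of the others.

\begin{lemma}\label{lem:early}
Let $(R,S,w)$ be a frame on $G$, let $\cP$ be a partition of $V(G)\setminus R$ satisfying~\ref{P1}, and let $F$ be a $w$-assignment. If $S\subseteq S'\subseteq V(G)\setminus R$ and $\abs{S'}\le4k$, then every $\cP$-coloring of $R\cup\cP[S]$ extends, avoiding $F$, to a $\cP$-coloring of $R\cup\cP[S']$.
\end{lemma}

\begin{proof}
Take the uncolored parts meeting $S'$ one at a time. When we reach a part $P$, at most $\abs R+\abs{S'}-1\le5k-1$ colors are in use, and $\bigcup_{v\in P}F(v)$ has size at most $m-5k$. Since $\abs\C\ge m$, some color is neither in use nor in this union, and we give it to the stable set $P$. This proves Lemma~\ref{lem:early}.
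\end{proof}

The \emph{cost} of a frame $\Phi=(R,S,w)$ on $G$ is
\[\cost(\Phi):=4k\abs S+w\bigl(V(G)\setminus(R\cup S)\bigr).\]
We say that $\Phi$ is
\begin{itemize}[leftmargin=2.5em]
\item \emph{admissible} if $\abs S\le3k$, $\cost(\Phi)\le14k^2$, and $w(v)\le9k$ for all $v\notin R$; and
\item \emph{good} if it is admissible, $\cost(\Phi)\le12k^2$, and $w(v)\le4k$ for all $v\notin R\cup S$.
\end{itemize}
Note that $\cost(\Phi)\le12k^2$ already implies $\abs S\le3k$. As with templates in~\cite{GN,N}, vertices of large weight can be precolored at no extra cost.

\begin{lemma}\label{lem:good}
If every good frame on $G$ has a plan, then so does every admissible frame on $G$ of cost at most $12k^2$.
\end{lemma}

\begin{proof}
Given such a frame $(R,S,w)$, obtain $S'$ from $S$ by adding every $v\notin R\cup S$ with $w(v)>4k$. This does not increase the cost, so $\abs{S'}\le3k$ and $(R,S',w)$ is good. By Lemma~\ref{lem:early}, any plan for $(R,S',w)$ is also a plan for $(R,S,w)$. This proves Lemma~\ref{lem:good}.
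\end{proof}

\section{Connectivity}\label{sec:conn}

A \emph{split} of $G$ is a partition $(A,X,B)$ of $V(G)$ such that $\abs X=k$, the sets $A,B$ are nonempty, and no edge joins $A$ to $B$. If $\abs G\ge k+2$ and $G$ is not $(k+1)$-connected, then $G$ has a split: take such a partition with $\abs X\le k$, and move vertices into $X$ while keeping $A$ and $B$ nonempty. In this section we show that a good frame with no plan leads to an admissible frame with no plan on a subgraph that has no split.

We first describe how to divide a frame $\Phi=(R,S,w)$ along a split $(A,X,B)$. Since $\abs R\le k=\abs X$, we have $\abs{X\setminus R}\ge\abs{R\cap B}$. Hence we can choose
\begin{equation}\label{eq:Y}
Y\subseteq X\setminus R\qquad\text{with}\qquad\abs Y=\abs{R\cap B}.
\end{equation}
The vertices of $Y$ will be grouped on the side of $B$, and the other vertices of $X\setminus R$ on the side of $A$. Put
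\[Z:=X\setminus(R\cup S\cup Y)\qquad\text{and}\qquad d:=2\abs Y+\abs{S\cap B}.\]
Define $\Phi_A=(R_A,S_A,w_A)$ on $G[A\cup X]$ and $\Phi_B=(R_B,S_B,w_B)$ on $G[B\cup X]$ by
\begin{align*}
R_A&:=(R\setminus B)\cup Y, & S_A&:=S\setminus(B\cup Y),\\
R_B&:=(R\cap B)\cup(X\setminus Y), & S_B&:=(S\cap B)\cup Y,
\end{align*}
where $w_A$ and $w_B$ agree with $w$, except that $w_A(v):=w(v)+d$ for $v\in Z$. Both triples are frames, because $\abs{R_A}=\abs R$ and $\abs{R_B}=k$ by~\eqref{eq:Y}.

\begin{lemma}\label{lem:glue}
With this notation, if $\abs S\le3k$ and both $\Phi_A$ and $\Phi_B$ have plans, then $\Phi$ has a plan.
\end{lemma}

\begin{proof}
Let $\cP_A$ and $\cP_B$ be plans for $\Phi_A$ and $\Phi_B$. They partition $(A\cup X)\setminus(R\cup Y)$ and $(B\setminus R)\cup Y$ respectively. Thus $\cP:=\cP_A\cup\cP_B$ partitions $V(G)\setminus R$, and it satisfies~\ref{P1} since $w_A,w_B\ge w$. To check~\ref{P2}, fix a $w$-assignment $F$ and a $\cP$-coloring of $R\cup\cP[S]$. We extend the coloring in three steps.

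First, as $\abs{S\cup Y}\le4k$, Lemma~\ref{lem:early} extends it, avoiding $F$, to a $\cP$-coloring of
\[U:=R\cup\cP[S\cup Y]=R\cup\cP_A[S_A]\cup\cP_B[S_B].\]
Let $D$ be the set of colors appearing on $U\cap B$. Each of them appears on $R\cap B$ or on a part meeting $S_B$, and so
\[\abs D\le\abs{R\cap B}+\abs{S_B}=2\abs Y+\abs{S\cap B}=d.\]

Second, let $F_A(v):=F(v)\cup D$ for $v\in Z$, and $F_A(v):=F(v)$ for all other $v\in A\cup X$. Then $F_A$ is a $w_A$-assignment. Since
\[U\cap(A\cup X)=R_A\cup\cP_A[S_A],\]
we can apply~\ref{P2} for $\cP_A$ to color the rest of $A\cup X$, avoiding $F_A$. Every newly colored vertex of $X$ belongs to $Z$, and so receives a color outside $D$. As $A$ has no neighbors in $B$, the resulting coloring of $A\cup X\cup U$ is proper.

Third, the colored vertices of $B\cup X$ now form the set
\[X\cup(U\cap B)=R_B\cup\cP_B[S_B].\]
By~\ref{P2} for $\cP_B$, we can color the rest of $B$, avoiding $F$. The final coloring is constant on each part and proper on both $G[A\cup X]$ and $G[B\cup X]$, so it is a $\cP$-coloring of $V(G)$. This proves Lemma~\ref{lem:glue}.
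\end{proof}

Passing from $\Phi$ to $\Phi_A$ adds weight without making $R$ any smaller, so along a long sequence of splits the weights might grow without bound. We prevent this by fixing the whole sequence in advance, and then letting $Y$ consist of the vertices of $X\setminus R$ that remain in the sequence longest. As long as any vertex of $Z$ remains, all of $Y$ remains and takes up room in $R$, which has only $k$ places.

\begin{lemma}\label{lem:conn}
If some good frame on $G$ has no plan, then $G$ has an induced subgraph $H$ such that $H$ has no split and some admissible frame on $H$ has no plan.
\end{lemma}

\begin{proof}
By passing to an induced subgraph, we may assume that every good frame on every proper induced subgraph of $G$ has a plan. Let $\Phi=(R,S,w)$ be a good frame on $G$ with no plan. For $U\subseteq V(G)$, let
\[\mu(U):=4k\abs{S\cap U}+w\bigl(U\setminus(R\cup S)\bigr).\]
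Then $\mu$ is additive on disjoint sets, and $\mu(V(G))=\cost(\Phi)\le12k^2$.

Put $V_0:=V(G)$. For $i=1,2,\ldots$, as long as $G[V_{i-1}]$ has a split, choose one, say $(A_i,X_i,B_i)$, with $\mu(B_i)\le\mu(A_i)$, and put $V_i:=A_i\cup X_i$. This ends with a set $V_\ell$, where $\ell\ge0$, such that $H:=G[V_\ell]$ has no split. The \emph{lifetime} of a vertex is the largest $i\le\ell$ such that $V_i$ contains it. Let $s_i:=\abs{S\setminus V_i}$. Then $s_i\le3k$, and
\begin{equation}\label{eq:mu}
\mu(V_i)\le12k^2-4ks_i\qquad(0\le i\le\ell).
\end{equation}

We next define a frame $\Phi_i=(R_i,S_i,w_i)$ on each $G[V_i]$, beginning with $\Phi_0:=\Phi$. Given $\Phi_{i-1}$, let $Y_i$ consist of the $\abs{R_{i-1}\cap B_i}$ vertices of $X_i\setminus R_{i-1}$ with the largest lifetimes, breaking ties arbitrarily. Divide $\Phi_{i-1}$ along $(A_i,X_i,B_i)$ using $Y_i$. Let $\Phi_i$ be the resulting frame on $G[V_i]$, and let $\Psi_i$ be the one on $G[B_i\cup X_i]$. Thus $w_i$ arises from $w_{i-1}$ by adding
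\[d_i:=2\abs{Y_i}+\abs{S_{i-1}\cap B_i}\]
at each vertex of $Z_i:=X_i\setminus(R_{i-1}\cup S_{i-1}\cup Y_i)$. From the definitions, for $0\le h\le i\le\ell$ we have
\begin{equation}\label{eq:mono}
R_h\cap V_i\subseteq R_i,\qquad S_i\subseteq S,\qquad (R\cup S)\cap V_i\subseteq R_i\cup S_i.
\end{equation}

\begin{claim}\label{claim:weights}
For $0\le i\le\ell$, we have $w_i(V_i)-w(V_i)\le2k^2+ks_i$, and $w_i(v)\le9k$ for all $v\in V_i\setminus R_i$.
\end{claim}

\begin{proof}
Let $I$ be the set of $h\in\{1,\ldots,i\}$ such that $Z_h\cap V_i\ne\emptyset$. Let $h\in I$. Every vertex of $Y_h$ has lifetime at least that of every vertex of $Z_h$, so $Y_h\subseteq V_i$. Since also $Y_h\subseteq R_h$, it follows from~\eqref{eq:mono} that $Y_h\subseteq R_j$ whenever $h\le j\le i$. On the other hand, $Y_j$ is disjoint from $R_{j-1}$ for every $j$. Hence the sets $Y_h$ with $h\in I$ are pairwise disjoint subsets of $R_i$, and their sizes sum to at most $k$. Moreover, the sets $S_{h-1}\cap B_h$ with $h\in I$ are pairwise disjoint subsets of $S\setminus V_i$. Therefore
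\begin{equation}\label{eq:d}
\sum_{h\in I}d_h\le2k+s_i.
\end{equation}

Only the steps $h\in I$ have changed the weight of a vertex in $V_i$, and $\abs{Z_h}\le k$ for each $h$. So~\eqref{eq:d} gives the first assertion. For the second, let $v\in V_i\setminus R_i$; then $v\notin R$ by~\eqref{eq:mono}. If $v\in S$, then by~\eqref{eq:mono} it lies in no $Z_h$, and $w_i(v)=w(v)\le9k$. Otherwise $w(v)\le4k$ because $\Phi$ is good, and~\eqref{eq:d} gives $w_i(v)\le4k+2k+s_i\le9k$. This proves Claim~\ref{claim:weights}.
\end{proof}

\begin{claim}\label{claim:side}
For $1\le i\le\ell$, the frame $\Psi_i$ has a plan.
\end{claim}

\begin{proof}
By the choice of the split and by~\eqref{eq:mu},
\[\mu(B_i)\le\tfrac12\mu(V_{i-1})\le6k^2-2ks_{i-1}.\]
Using~\eqref{eq:mono}, Claim~\ref{claim:weights}, and the inequalities $\abs{Y_i}\le k$ and $w_{i-1}\ge w$, we obtain
\begin{align*}
\cost(\Psi_i)&=4k\abs{Y_i}+4k\abs{S_{i-1}\cap B_i}+w_{i-1}\bigl(B_i\setminus(R_{i-1}\cup S_{i-1})\bigr)\\
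&\le4k^2+\mu(B_i)+\bigl(w_{i-1}(V_{i-1})-w(V_{i-1})\bigr)\\
&\le4k^2+(6k^2-2ks_{i-1})+(2k^2+ks_{i-1})\le12k^2.
\end{align*}
The vertices outside the first set of the frame $\Psi_i$ are those of $(B_i\setminus R_{i-1})\cup Y_i$. They lie in $V_{i-1}\setminus R_{i-1}$, so they have weight at most $9k$ by Claim~\ref{claim:weights}. Thus $\Psi_i$ is admissible and has cost at most $12k^2$. As $A_i\ne\emptyset$, every good frame on $G[B_i\cup X_i]$ has a plan, and so Lemma~\ref{lem:good} applies. This proves Claim~\ref{claim:side}.
\end{proof}

Since $\abs{S_{i-1}}\le\abs S\le3k$, Lemma~\ref{lem:glue} and Claim~\ref{claim:side} show that if $\Phi_i$ has a plan then so does $\Phi_{i-1}$. As $\Phi_0$ has no plan, neither does $\Phi_\ell$. Finally, \eqref{eq:mu}, \eqref{eq:mono}, and Claim~\ref{claim:weights} give
\[\cost(\Phi_\ell)\le\mu(V_\ell)+2k^2+ks_\ell\le14k^2.\]
Also $\abs{S_\ell}\le3k$, and $w_\ell(v)\le9k$ for all $v\in V_\ell\setminus R_\ell$. Hence $\Phi_\ell$ is an admissible frame on $H$. This proves Lemma~\ref{lem:conn}.
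\end{proof}

\section{Chromatic number}\label{sec:chi}

It remains to find plans on graphs with small chromatic number or few vertices. As in the proof of~\cite[Lemma~4.2]{N}, we cut the heavy color classes into pieces and color greedily in order of decreasing weight.

\begin{lemma}\label{lem:chi}
If $\chi(H)\le m-1$ or $\abs H\le m+k-1$, then every admissible frame on $H$ has a plan.
\end{lemma}

\begin{proof}
Let $(R,S,w)$ be an admissible frame on $H$, and put $W:=w(V(H)\setminus(R\cup S))$. Then
\begin{equation}\label{eq:adm}
W+4k\abs S\le14k^2,\qquad\abs S\le3k,\qquad w(V(H)\setminus R)\le W+9k\abs S.
\end{equation}
We first find a partition $\cP$ of $V(H)\setminus R$ satisfying~\ref{P1}, and an integer $e\ge0$, such that
\begin{equation}\label{eq:parts}
\abs R+\abs\cP\le m+k-1+e\qquad\text{and}\qquad e\le\frac{W+9k\abs S}{m-14k}.
\end{equation}
Every vertex outside $R$ has weight at most $9k\le m-5k$. So if $\abs H\le m+k-1$, we can take the partition into singletons, with $e=0$. Otherwise, partition $V(H)\setminus R$ into at most $m-1$ stable sets. From each of them, repeatedly remove a maximal subset of weight at most $m-5k$ until nothing is left, and let $\cP$ consist of the removed subsets. By maximality, each part other than the last one taken from its stable set has weight more than $m-14k$. If $e$ is the number of such parts, then $\abs\cP\le m-1+e$, and~\eqref{eq:parts} follows from~\eqref{eq:adm}.

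To check~\ref{P2}, fix a $w$-assignment $F$ and a $\cP$-coloring of $R\cup\cP[S]$. Let $a$ be $\abs R$ plus the number of parts meeting $S$. Then $a\le4k$, and at most $a$ colors are in use. List the uncolored parts as $P_1,\ldots,P_N$, with $w(P_1)\ge\cdots\ge w(P_N)$. They are disjoint from $R\cup S$, so $w(P_i)\le W/i$ for every $i$. We color them in this order, giving $P_i$ a color that is not yet in use and is not in $\bigcup_{v\in P_i}F(v)$. At most $a+i-1+w(P_i)$ colors are excluded, so it suffices to show that
\begin{equation}\label{eq:greedy}
a+i+w(P_i)\le\abs\C\qquad(1\le i\le N).
\end{equation}

If $i\le k$, the left side is at most $4k+k+(m-5k)=m\le\abs\C$. Now suppose that $i>k$, and put $M:=m+k-1+e-a$. Then $i\le N\le M$ by~\eqref{eq:parts}, and $M\ge m-14k$. The function $\phi(x):=a+x+W/x$ is convex for $x>0$, so
\[a+i+w(P_i)\le\phi(i)\le\max(\phi(k),\phi(M)).\]
By~\eqref{eq:adm}, we have $\phi(k)\le4k+k+14k\le m$, and
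\[2W+9k\abs S=2(W+4k\abs S)+k\abs S\le31k^2.\]
Together with~\eqref{eq:parts}, this yields
\[\phi(M)-(m+k-1)=e+\frac WM\le\frac{2W+9k\abs S}{m-14k}\le\frac{31k^2}{m-14k}\le\frac{45k^2}{m},\]
where the last inequality is equivalent to $m\ge45k$. The left side of~\eqref{eq:greedy} is therefore an integer not exceeding $m+k-1+45k^2/m$, and so it is at most $\abs\C$. This proves Lemma~\ref{lem:chi}.
\end{proof}

We can now deduce the results stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $m\ge45k$, and let $\C$ be as in Section~\ref{sec:frames}. Since $\chi(G)>\abs\C$, the good frame $(\emptyset,\emptyset,0)$ on $G$ has no plan. By Lemma~\ref{lem:conn}, some induced subgraph $H$ of $G$ has no split and carries an admissible frame with no plan. Lemma~\ref{lem:chi} gives $\chi(H)\ge m$ and $\abs H\ge m+k\ge k+2$. As $H$ has no split, it is $(k+1)$-connected.

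The case $m<45k$ follows from~\cite[Theorem~1.2]{N}, which states that if $\chi(G)\ge(3+\frac1{16})k$, then $G$ has a $(k+1)$-connected subgraph $H$ with $\abs H>\chi(G)-k$ and $\chi(H)\ge\chi(G)-2k+2$. Indeed, in this case our hypothesis gives both $\chi(G)\ge m+45k^2/m>13k$ and $\chi(G)\ge m+2k$. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Let $m_0:=\ceil{45k/\varepsilon}$. If $m\ge m_0$, then Theorem~\ref{thm:main} gives $g(k,m)\le m+(1+\varepsilon)k$. If $m<m_0$, then
\[g(k,m)\le g(k,m_0)\le45k/\varepsilon+1+2k\le48k/\varepsilon.\]
This proves Corollary~\ref{cor:eps}.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

First, Theorem~\ref{thm:main} sharpens the results of~\cite{CPST,PTT} on $\chi$-boundedness. Let $\mathcal G$ be a class of graphs closed under taking induced subgraphs, and suppose that $\chi(G)\le f(\omega(G))$ for all $G\in\mathcal G$, where $\omega$ denotes the clique number and $f$ is a nondecreasing integer-valued function. Let $G$ be built from members of $\mathcal G$ by repeatedly gluing two graphs along a common induced subgraph with at most $k$ vertices. Every $(k+1)$-connected induced subgraph of $G$ lies on one side of each gluing, and so belongs to $\mathcal G$. Taking $m=\max(f(\omega(G)),45k^2)+1$ in Theorem~\ref{thm:main}, we obtain
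\[\chi(G)\le\max\bigl(f(\omega(G)),45k^2\bigr)+k.\]

Second, plans as defined here cannot give the bound $g(k,m)\le m+k-1$, however large $m$ is. That would require Lemma~\ref{lem:chi} to hold with $\abs\C=m+k-2$. Let $H$ consist of a clique of size $m-2$ completely joined to a stable set of size $k+1$, so that $\chi(H)=m-1$. Let $R$ contain $k$ vertices of the stable set, and let $S$ contain the remaining one. The frame $(R,S,0)$ is good, and $S$ would have to be a part of any plan for it. But if $R\cup S$ receives $k+1$ different colors, only $m-3$ colors are left for the clique. To save the last color, one would have to let a part meeting $S$ copy a color from $R$.

Finally, we nevertheless expect the lower bound of~\cite{AKSST} to be exact.

\begin{conjecture}\label{conj:exact}
For all $k\ge1$ and $m\ge2$, we have $g(k,m)=\max(m+k-1,2k+1)$.
\end{conjecture}

This holds for $k\le2$~\cite{BFNSSTT}, and Theorem~\ref{thm:main} proves it up to an additive error of one when $m>45k^2$. Two natural next steps are to remove that error for large $m$, and to replace the threshold $45k^2$ by one that is linear in $k$.

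\end{document}
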